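\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{Question}{\sf Question}
\numberwithin{equation}{section}

\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\bD{{\mathbb D}}
\def\bT{{\mathbb T}}
\def\bR{{\mathbb R}}
\def\Re{\operatorname{Re}}
\def\Hol{\operatorname{Hol}}
\def\eps{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\claim}[1]{\medskip\noindent\underline{Claim #1:}\ }

\begin{document}

\title[On the $H^\infty$ calculus for composition semigroups]
{On the $H^\infty$ calculus for generators\\ of semigroups of composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

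\subjclass[2020]{47B33, 47D06 (primary), 47A60}
\keywords{Semigroup of composition operators, $H^\infty$ calculus, weighted Hardy space}

\begin{abstract}
Gallardo-Guti\'errez and Yakubovich asked in \cite{GY} whether the generator of a
$C_0$-semigroup of composition operators on a weighted Hardy space can fail to have an
$H^\infty$ calculus. We show that it can, already on the Dirichlet-type spaces $\cD_s$
with weights $n^s$, and we locate the threshold. For $s<1$, every such semigroup is
quasicontractive in an equivalent Hilbert norm. For $1<s\le 3/2$, there is a bounded
analytic one whose generator has no $H^\infty$ calculus in any sector. We also determine
the Hilbert spaces of analytic functions in the disc on which every holomorphic flow acts.
On each of them, a single renorming makes all flows quasicontractive.
\end{abstract}

\maketitle

\section{Introduction}

Let $\{T_t\}_{t\ge0}$ be a $C_0$-semigroup with generator $A$ on a Hilbert space $\cB$.
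It is \emph{quasicontractive} if $\|T_t\|\le e^{\omega t}$ for some $\omega\in\bR$.
Given $z_0\in\bR$ and $\theta\in(0,\pi)$, we say that $A$ admits an
\emph{$H^\infty$ calculus} in the sector $S=\{z:|\arg(z_0-z)|<\theta\}$ if its spectrum
lies in $\overline S$ and $\|r(A)\|\le C\sup_S|r|$ for all rational functions $r$ bounded
on $S$. The larger the sector, the weaker the condition. By von Neumann's inequality, the
generator of a quasicontractive semigroup admits a calculus in a half-plane. The calculus
survives renorming, so its absence rules out quasicontractivity in every equivalent
Hilbert norm. Our reference for these notions is \cite{Haase}.

A \emph{holomorphic flow} is a continuous semigroup $\{\phi_t\}_{t\ge0}$ of analytic
self-maps of the unit disc $\bD$, with $\phi_0(z)=z$. Berkson and Porta \cite{BP} proved
that the flows are exactly the solutions of $\partial_t\phi_t=G\circ\phi_t$ with
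\begin{equation}\label{BP}
G(z)=(p-z)(1-\bar pz)P(z),\qquad |p|\le1,\quad P\in\Hol(\bD),\quad \Re P\ge0 .
\end{equation}
The maps $\phi_t$ are univalent and satisfy $G\phi_t'=G\circ\phi_t$. As in \cite{GY}, we
consider spaces $\cB$ such that
\begin{enumerate}
\item[$(\star)$] there are continuous inclusions
$\mathcal O(\overline\bD)\subset\cB\subset\Hol(\bD)$,
\end{enumerate}
where $\mathcal O(\overline\bD)$ consists of the functions holomorphic near
$\overline\bD$. We say that a flow \emph{acts} on $\cB$ if the operators
$T_tf=f\circ\phi_t$ form a $C_0$-semigroup there. The generator is then $Af=Gf'$, on its
maximal domain \cite[Theorem 2]{Blasco}.

Avicou, Chalendar and Partington \cite{ACP} showed that, on the Hardy and Dirichlet
spaces, an operator $Gf'$ generates a composition semigroup precisely when it generates a
quasicontractive one. Gallardo-Guti\'errez and Yakubovich \cite{GY} proved that any
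$C_0$-semigroup with such a generator comes from a flow. They then turned to the weighted
Hardy spaces $\cH^2(\beta)$, normed by $\|f\|^2=\sum\beta_n^2|\hat f(n)|^2$, and obtained
the following \cite[Proposition 3.3]{GY}.

\begin{thmA}
Suppose that $\beta_0\ge\beta_1$, that $\beta_n/\sqrt n$ is nonincreasing for $n\ge1$,
and that $\sup_n n|1-\beta_{n+1}/\beta_n|<\infty$. Then every holomorphic flow acts on
$\cH^2(\beta)$ as a quasicontractive semigroup.
\end{thmA}

More recently, Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza \cite{LLQR} settled
the boundedness problem for automorphisms. Call $\beta$ \emph{slowly oscillating} if the
ratios $\beta_m/\beta_n$, $n\le m\le2n$, are bounded above and away from zero.

\begin{thmB}
Let $\liminf\beta_n^{1/n}\ge1$. All automorphisms of $\bD$ induce bounded composition
operators on $\cH^2(\beta)$ if and only if $\beta$ is slowly oscillating.
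\end{thmB}

Quasicontractivity can be lost by passing to an equivalent weight. This led to the
question at the end of \cite{GY}: is there a bounded composition semigroup on some
$\cH^2(\beta)$ whose generator admits no $H^\infty$ calculus in a sector? The question is
posed for $\theta<\pi/2$. Such a calculus forces analyticity, so a meaningful example
should either be analytic or fail in half-planes as well. Abstract generators without a
calculus are known from \cite{MY}, and are usually built from conditional bases; see the
survey \cite{Fackler}. To our knowledge, the question for composition semigroups has
remained open.

Our main result answers it on the classical scale $\cD_s$, given by $\beta_0=1$ and
$\beta_n=n^s$. Thus $\cD_0$ is the Hardy space, and $\cD_{1/2}$ is the Dirichlet space,
where Theorem~A stops. We show that the calculus exists for every flow that acts on $\cD_s$
when $s<1$. For $1<s\le3/2$ it can fail in all sectors, even for an analytic semigroup
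whose flow is a small perturbation of $e^{-t}z$. We also prove a converse to Theorem~A: up
to equivalent norms, it describes all Hilbert spaces with $(\star)$ on which every flow
acts.

Section~\ref{sec2} contains the main theorem and its proof. Section~\ref{sec3} contains
the converse to Theorem~A, some complements, and the cases that we leave open.

\medskip

\textbf{Remark.}
Several ideas below have earlier sources. Our example separates a matrix from its
off-diagonal corners, in the spirit of McIntosh and Yagi \cite{MY}. The failure of box
tests for multipliers, and the use of trees to study them, go back to Stegenga \cite{St}
and to Arcozzi, Rochberg and Sawyer \cite{ARS}. Lemma~\ref{lem} is a variant of the
homogenization of Cioranescu and Murat \cite{CM}. Claim~3 is a local form of the
Littlewood--Paley inequality for B\'ekoll\'e weights \cite{AC}, and
Proposition~\ref{mult} exploits the link between quadratic estimates and interpolation
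\cite{AMN}.

\section{$C_0$-semigroups on Dirichlet-type spaces}\label{sec2}

We write $\|f\|_s$ for the norm of $\cD_s$, and $X_s=\{f\in\cD_s:f(0)=0\}$. The operator
$N=z\,d/dz$ is an isometry of $X_s$ onto $X_{s-1}$. Put $\delta(z)=1-|z|$. Integrals over
subsets of $\bD$ are taken with respect to area. On the unit circle $\bT$ we use normalized
length, and $\langle\cdot\rangle_E$ denotes the mean over $E\subset\bT$. The signs
$\lesssim$ and $\asymp$ stand for estimates up to constant factors. Recall that
\begin{equation}\label{area}
\|f\|_s^2\asymp|f(0)|^2+\int_\bD|f'|^2\delta^{1-2s},\qquad s<1 .
\end{equation}

\begin{mainthm}
{\rm(a)} Let $s<1$. Every $C_0$-semigroup of composition operators on $\cD_s$ is
quasicontractive in some equivalent Hilbert norm. In particular, its generator admits an
$H^\infty$ calculus in a half-plane.

{\rm(b)} Let $1<s\le3/2$. There is a function $q$ in the disc algebra, with
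$\|q\|_\infty\le1$, such that for every $\eps\in(0,1)$ the flow generated by
\[
G(z)=-z\,(1+\eps q(z))
\]
acts on $\cD_s$. The semigroup is analytic and bounded in each sector
$|\arg\zeta|<\theta_0$ with $\cos\theta_0>\eps$, but its generator admits no $H^\infty$
calculus in any sector, whatever its vertex and angle.
\end{mainthm}

\begin{proof}[Proof of Main Theorem, part {\rm(a)}]
Theorem~A covers $s\le1/2$. Let $1/2<s<1$ and $\sigma=s-1/2$, so that the weight in
\eqref{area} is $\delta^{-2\sigma}$. Constants may depend on the flow. Put
\[
\Gamma=|G|+\delta,\qquad \rho=\delta^{2-2\sigma}\Gamma^{-2}.
\]
From \eqref{BP} and $|P'|\le2|P|/\delta$ we get $|G'|\lesssim\Gamma/\delta$. Hence
$\Gamma$, like $\delta$, is constant up to bounded factors on hyperbolic discs of a fixed
radius. The functional $f\mapsto f'(z)$ has norm comparable to $\delta(z)^{\sigma-1}$, and
$\|T_t\|\lesssim1$ for $t\le1$. Therefore
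\begin{equation}\label{point}
|\phi_t'|\,(\delta\circ\phi_t)^{\sigma-1}\lesssim\delta^{\sigma-1},\qquad 0\le t\le1 .
\end{equation}

\claim{1} There are a weight $\tilde\rho\asymp\rho$ and a number $\omega$ such that
$\tilde\rho\le e^{\omega t}\,\tilde\rho\circ\phi_t$ for all $t\ge0$.

\begin{proof}
We have $\rho^{-1/2}=|G|\delta^{\sigma-1}+\delta^\sigma$. Multiplying \eqref{point} by
$|G|$ gives, for $t\le1$,
\[
(|G|\delta^{\sigma-1})\circ\phi_t\lesssim|G|\delta^{\sigma-1}.
\]
The left side dominates $|\partial_t(\delta\circ\phi_t)^\sigma|$, so also
$(\delta\circ\phi_t)^\sigma\lesssim\rho^{-1/2}$. Thus $\rho\lesssim\rho\circ\phi_t$ for
$t\le1$. By iteration, $\rho\le Ce^{\omega t}\rho\circ\phi_t$ for all $t$. Take
$\tilde\rho=\inf_{t\ge0}e^{\omega t}\rho\circ\phi_t$.
\end{proof}

Define
\[
\|f\|_*^2=\|f\|_0^2+\int_\bD\big(|f'|^2+|(Gf')'|^2\big)\,\tilde\rho .
\]
The semigroup is quasicontractive on $\cD_0$, and
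$G\cdot(f\circ\phi_t)'=(Gf')\circ\phi_t$. So Claim~1 and the change of variables
$w=\phi_t(z)$ show that it is quasicontractive for $\|\cdot\|_*$. Moreover,
\[
\big(|f'|^2+|(Gf')'|^2\big)\rho\lesssim|f'|^2\delta^{-2\sigma}+|f''|^2\delta^{2-2\sigma},
\]
whence $\|f\|_*\lesssim\|f\|_s$. It remains to prove the reverse inequality. Let
$S(w)$ and $S'(w)$ be the sets of $z\in\bD$ with $|z-w|\le20\delta(w)$ and
$|z-w|\le40\delta(w)$, respectively.

\claim{2} If $K$ is large enough and $|G(w)|\ge K\delta(w)$, then
\[
\int_{S(w)}|G|^{-2}\delta^{-2\sigma}\lesssim|G(w)|^{-2}\delta(w)^{2-2\sigma}.
\]

\begin{proof}
We first show that trajectories leave $S'(w)$ quickly. Let $z\in S(w)$ and $\tau\le1$, and
suppose that $\phi_t(z)\in S'(w)$ for $0\le t\le\tau$. Since $\delta$ is concave, the
integral of $\delta^{\sigma-1}$ along the segment $[w,z]$ is $\lesssim\delta(w)^\sigma$.
By \eqref{point}, this controls the variation of $(\delta\circ\phi_t)^\sigma$ on the
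segment, so $\delta\circ\phi_t\lesssim\delta(w)$ there. A second use of \eqref{point} gives
$|\phi_t(w)-\phi_t(z)|\lesssim\delta(w)$. Also $\delta(\phi_t(w))\gtrsim\delta(w)$, by the
Schwarz--Pick lemma. Hence, for $t\le\tau$, the point $\phi_t(w)$ stays in a hyperbolic
disc centred at $w$ whose radius depends only on the flow. For large $K$ we have
$|G|\asymp|G(w)|$ on this disc. Then $1/G$ has a primitive there, and
\[
\tau=\int_w^{\phi_\tau(w)}\frac{d\zeta}{G(\zeta)}\le C_1\frac{\delta(w)}{|G(w)|},
\]
with $C_1$ independent of $K$.

Now let $K\ge2C_1$ and $\tau=2C_1\delta(w)/|G(w)|\le1$. Every trajectory starting in $S(w)$
must leave $S'(w)$ by the time $\tau$. Define $f$ by $f(0)=0$ and
$f'(z)=\delta(w)^2(1-\bar wz)^{-2}$. Then $|f'|\asymp1$ on $S'(w)$ and
$\|f\|_s^2\lesssim\delta(w)^{2-2\sigma}$. For $z\in S(w)$, the trajectory covers a length at
least $20\delta(w)$ inside $S'(w)$, so
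\[
|G(z)|\int_0^\tau|(T_tf)'(z)|\,dt=\int_0^\tau|Gf'|(\phi_t(z))\,dt\gtrsim\delta(w).
\]
By the Cauchy--Schwarz inequality,
\[
\frac1\tau\int_0^\tau|(T_tf)'(z)|^2dt\gtrsim\frac{|G(w)|^2}{|G(z)|^2}.
\]
Integrate over $S(w)$ against $\delta^{-2\sigma}$ and use $\|T_tf\|_s\lesssim\|f\|_s$.
\end{proof}

\claim{3} $\int_\bD|f'|^2\delta^{-2\sigma}\lesssim\|f\|_*^2$.

\begin{proof}
Cut $\bD$ into the Whitney boxes
$Q=\{r\xi:2^{-k-1}<1-r\le2^{-k},\ \xi\in I\}$, where $I$ is a dyadic arc of generation
$k\ge0$. They form a binary tree. Let $Q^-$ be the parent of $Q$, and $\widehat Q$ the union
of $Q$ and its descendants, so that $\widehat Q\subset S(w)$ for $w\in Q$. Call $Q$
\emph{fast} if it is not the root and contains a point with $|G|\ge K\delta$, and
\emph{slow} otherwise. On slow boxes $\rho\asymp\delta^{-2\sigma}$, so their contribution is
$\lesssim\|f\|_*^2$. Enlarging $K$, we may assume that $|G|\asymp\Gamma$ on fast boxes.

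Let $\mu$ be the measure with density $\Gamma^{-2}\delta^{-2\sigma}$. For fast $Q$, Claim~2
gives $\mu(\widehat Q)\lesssim\mu(Q)$. Hence
$\mu(\widehat Q\setminus Q)\le\kappa\,\mu(\widehat Q)$ with a fixed $\kappa<1$. By
iteration, the descendants of $Q$ that are reached in $k$ steps through fast boxes have
total measure $\lesssim\kappa^k\mu(Q)$.

Put $u=Gf'$. For fast $Q$, let $y(Q)$ be the oscillation of $u$ on $\overline Q$, increased
by $\sup_{Q^-}|u|$ if $Q^-$ is slow. Then $\sup_Q|u|$ is at most the sum of $y$ over $Q$ and
its consecutive fast ancestors. Minkowski's inequality yields
\[
\sum_{Q\text{ fast}}\int_Q|f'|^2\delta^{-2\sigma}
\lesssim\sum_{Q\text{ fast}}\mu(Q)\sup_Q|u|^2
\lesssim\Big(\sum_{k\ge0}\kappa^{k/2}\Big)^2\sum_{Q\text{ fast}}\mu(Q)\,y(Q)^2 .
\]
By the mean value inequality, $\mu(Q)y(Q)^2$ is at most a constant times the integral of
$(|u'|^2+|f'|^2)\rho$ over the hyperbolic $1$-neighbourhood of $Q\cup Q^-$. Here we use that
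$|u|\le\Gamma|f'|$, and that $\Gamma\asymp\delta$ near a slow box. These neighbourhoods have
bounded overlap, and the claim follows.
\end{proof}

Thus $\|\cdot\|_*$ is equivalent to $\|\cdot\|_s$, which proves (a).
\end{proof}

For part (b), call a flow \emph{nondegenerate} if $G=-za$ with $a\in H^\infty$ and
$\inf\Re a>0$. It acts contractively on $X_0$. Its generator there is $-L$, where $L=aN$ is
invertible and has domain $X_1$. We need two standard facts about an invertible sectorial
operator $B$ on a Hilbert space $H$; see \cite[Chapters 6 and 7]{Haase}. If $B$ has a bounded
$H^\infty$ calculus in some sector with vertex $0$, then
\begin{equation}\label{quad}
\int_0^\infty\big\|(tB)^\gamma(1+tB)^{-4}f\big\|^2\,\frac{dt}t\asymp\|f\|^2,
\qquad 0<\gamma<4,
\end{equation}
and $\operatorname{Dom}B^r=[H,\operatorname{Dom}B]_r$ for $0<r<1$. In particular,
\begin{equation}\label{Kato}
\operatorname{Dom}(\lambda+L)^r=X_r,\qquad \lambda\ge0,\quad 0\le r\le1 .
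\end{equation}

\begin{prop}\label{mult}
Let $1<s<2$, and suppose that a nondegenerate flow acts on $\cD_s$. If the generator admits
an $H^\infty$ calculus in some sector, then multiplication by $a$ is bounded on $X_{s-1}$.
\end{prop}

\begin{proof}
Put $B=\lambda+L$. For large $\lambda$, the resolvents $(1+tB)^{-1}$ on $X_0$ and on $X_s$
are the same Laplace transforms of the semigroup, and \eqref{quad} holds on both spaces.
Domains of powers of $B$ will refer to $X_0$. Let $f\in X_s\cap\operatorname{Dom}B^2$ and
$f_t=(tB)^2(1+tB)^{-4}f$. Apply \eqref{quad} on $X_0$ to $B^sf$, with $\gamma=3-s$ and
$\gamma=2-s$. Since $\|\cdot\|_1\asymp\|B\cdot\|_0$, we get
\[
\int_0^\infty\big(t^{1-s}\|f_t\|_1\big)^2\frac{dt}t\asymp\|B^sf\|_0^2
\asymp\int_0^\infty\big(t^{-s}\|f_t\|_0\big)^2\frac{dt}t .
\]
On the other hand,
\[
t^{1-s}\|f_t\|_1\le\big(t^{-s}\|f_t\|_0\big)^{1-1/s}\|f_t\|_s^{1/s}.
\]
H\"older's inequality and \eqref{quad} on $X_s$ now give
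$\|B^sf\|_0\lesssim\|B^sf\|_0^{1-1/s}\|f\|_s^{1/s}$. By \eqref{Kato}, this means that
$\|Bf\|_{s-1}\lesssim\|f\|_s$. Any $f\in X_s$ is the limit in $X_s$ of $(1+B/n)^{-2}f$, so the
inequality extends to all of $X_s$. Hence $\|aNf\|_{s-1}\lesssim\|Nf\|_{s-1}$.
\end{proof}

The calculus thus controls the whole operator of multiplication by $a$. The semigroup at
time $t$ only needs the part that carries frequencies below $1/t$ to frequencies above
$1/t$. The next lemma allows us to separate the two.

\begin{lemma}\label{lem}
Let $0<\alpha\le1/2$ and $W,\eta\in(0,1)$. Let $E\subset\bT$ be a finite union of arcs, and
$D$ a power of $2$ with $D^{-2\alpha}\le|E|$. There are a finite union of arcs $E'\subset E$
and a polynomial $g$ divisible by $z^D$ such that, with $C=C(\alpha)$:
\begin{itemize}
\item[(i)] $\langle|F|^2\rangle_{E'}\le\langle|F|^2\rangle_E+\eta\|F\|_\alpha^2$ for all
polynomials $F$ of degree less than $D$;
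\item[(ii)] $\langle|F|^2\rangle_{E'}\le CW^{-1}\|F\|_\alpha^2$ for all polynomials $F$
divisible by $z^D$;
\item[(iii)] $\|g\|_\alpha^2\le CW$, and $\Re g\ge\mathbf 1_{E'}-\eta$ on $\bT$.
\end{itemize}
\end{lemma}

\begin{proof}
Divide $\bT$ into $n=2^{k_0}$ equal arcs, with $n$ large, and keep the $J\ge n|E|/2$ arcs
that lie in $E$. For $k\ge k_0$, shrink each about its centre to length $2^{-k}$, and call the
union $E^k$. Put $c_k=2^{k(1-2\alpha)}/J$. Then $c_k\le c_{k+1}\le2c_k$, and $c_{k_0}\le1$ for
large $n$. So we can choose $k_1\ge k_0$ with
\[
W^{-1}\le\Lambda:=c_{k_0}+\dots+c_{k_1}\le3W^{-1}.
\]
Let $E'=E^{k_1}$, and let $\nu$ be the normalized length on $E'$. As $n\to\infty$, $\nu$
tends weakly to the normalized length on $E$. Since (i) concerns a finite-dimensional space,
it holds for large $n$.

If $F$ has frequencies in $[2^k,2^{k+1})$, the Plancherel--P\'olya inequality gives
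\[
\int|F|^2d\nu\lesssim\gamma_k\|F\|_\alpha^2,\qquad
\gamma_k=2^{k(1-2\alpha)}\sup_{|I|=2^{-k}}\nu(I),
\]
the supremum being over arcs. We have $\gamma_k\lesssim2^{-2k\alpha}/|E|$ for $k\le k_0$,
$\gamma_k\lesssim c_k$ for $k_0\le k\le k_1$, and
$\gamma_k\lesssim2^{-2\alpha(k-k_1)}c_{k_1}$ for $k>k_1$. Hence
$\sum_{2^k\ge D}\gamma_k\lesssim1+\Lambda$, and (ii) follows from the Cauchy--Schwarz
inequality.

Finally, let $\psi_k=\max\{0,1-2^k\operatorname{dist}(\cdot,E^k)\}$ on $\bT$, and put
\[
\psi=\Lambda^{-1}\sum_{k=k_0}^{k_1}c_k\psi_k\ge\mathbf 1_{E'} .
\]
The support of $\psi_k$ has measure $\lesssim J2^{-k}=2^{-2k\alpha}/c_k$, and
$|\psi_k'|\lesssim2^k$. So the $l$-th dyadic Fourier block $\Delta_l\psi_k$ satisfies
\[
2^{l\alpha}\|\Delta_l\psi_k\|_{L^2}\lesssim
c_k^{-1/2}\min\{2^{(l-k)\alpha},2^{(k-l)(1-\alpha)}\}.
\]
By Young's inequality,
$\sum_l|l|^{2\alpha}|\hat\psi(l)|^2\lesssim\Lambda^{-2}\sum c_k\le W$. Also
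$|\hat\psi(l)|\le\int\psi\lesssim n^{-2\alpha}$, and the Fourier series of $\psi$ converges
uniformly. Thus $g=2\sum_{D\le l<D'}\hat\psi(l)z^l$ satisfies (iii), if first $n$ and then
$D'$ are taken large.
\end{proof}

\begin{proof}[Proof of Main Theorem, part {\rm(b)}]
Put $\alpha=s-1\in(0,1/2]$. For $h=1,2,\dots$ let $V_h$ be the complete binary tree of
height $h$. Write $v\preceq v'$ if $v$ is $v'$ or an ancestor of $v'$. The letter $j$ will
always denote a leaf. A vertex $v\in V_h$ of depth $d$ gets the weight $W_v=2^{-h-d}$, so
that
\[
\sum_{j\succeq v}W_j=W_v,\qquad \sum_jW_j=1 .
\]
Number all vertices by $1,2,\dots$, tree after tree and in depth-first order. Then each
vertex is followed immediately by its descendants, and so
\begin{equation}\label{dfs}
v\le k\le j\ \text{ and }\ v\preceq j\quad\Longrightarrow\quad v\preceq k .
\end{equation}

We proceed by induction on $v$, starting from $D_1=1$. At step $v$, apply Lemma~\ref{lem} with
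$D=D_v$, $W=W_v$ and $\eta=4^{-v}$. As $E$ we take the set attached to the parent of $v$, or
$\bT$ if $v$ is a root. Call the resulting set and polynomial $E_v$ and $g_v$. If $v$ is not
a leaf, put $u_v=0$. If it is a leaf, choose a polynomial $u_v$ with
\[
|u_v|\le U_v:=\Big(\frac{W_v}{|E_v|}\Big)^{1/2}\mathbf 1_{E_v}+2^{-v}\ \text{ on }\bT,
\qquad \int_{E_v}|u_v|^2\ge\frac{W_v}2 .
\]
To obtain it, approximate a suitable continuous function by a trigonometric polynomial and
multiply by a power of $z$. Next choose an integer $m_v>2\max\{\deg g_v,\deg u_v\}$ with
\begin{equation}\label{mv}
\|u_v\|_\infty\le2^{-v}m_v^\alpha,\qquad \|u_v'\|_\infty+\|u_v''\|_\infty\le2^{-v}m_v .
\end{equation}
Finally, choose a power of two $D_{v+1}\ge2m_v$ with
\begin{equation}\label{Dv}
D_{v+1}^{-2\alpha}\le4^{-v-1}\min_{v'\le v}|E_{v'}| .
\end{equation}
Note that $2D_v<m_v\le D_{v+1}/2$. Define
\[
q=\sum_jq_j,\qquad q_j=m_j^{-\alpha}z^{m_j}u_j .
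\]
By \eqref{mv}, $q$ belongs to the disc algebra and $\|q\|_\infty\le1$.

\claim{4} Multiplication by $q$ is unbounded on $X_\alpha$.

\begin{proof}
Let $g=\sum_{v\in V_h}g_v$. The summands have disjoint spectra, so
$\|g\|_\alpha^2\lesssim\sum_{v\in V_h}W_v=(h+1)2^{-h}$. For a leaf $j\in V_h$, let $g^{(j)}$
be the sum of the terms with $v\le j$. By the choice of $m_v$ and $D_v$, the part of $qg$ with
frequencies in $[m_j,2m_j)$ is exactly $q_jg^{(j)}$. The set $E_j$ lies in $E_v$ for the
$h+1$ vertices $v\preceq j$, so $\Re g^{(j)}\ge h$ on $E_j$. Hence
\[
\|qg\|_\alpha^2\ge\sum_{j\in V_h}\int_\bT|u_jg^{(j)}|^2
\ge\frac{h^2}2\sum_{j\in V_h}W_j=h^22^{-h-1}.
\]
It remains to let $h\to\infty$.
\end{proof}

\claim{5} For $F\in X_1$ and $0<t\le1$,
\[
\sum_j\min\{1,m_jt\}^2\,y_j^2\lesssim\|F\|_\alpha^2+t^{2-2\alpha}\|F\|_1^2,
\qquad y_j:=\sup_{r<1}\|U_jF(r\,\cdot)\|_{L^2(\bT)} .
\]

\begin{proof}
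Let $F_v$ be the part of $F$ with frequencies in $[D_v,D_{v+1})$, and put
$x_v=\|F_v\|_\alpha$. Given $j$ and $v$, let $v'$ be the last vertex with $v'\preceq j$ and
$v'\le v$; if there is none, read $E_{v'}$ as $\bT$. All later vertices on the path to $j$
exceed $v$. So repeated use of (i) gives
\[
\langle|F_v|^2\rangle_{E_j}\le\langle|F_v|^2\rangle_{E_{v'}}+4^{-v}x_v^2 .
\]
If $v\preceq j$, then $v'=v$ and (ii) applies. Otherwise, by \eqref{Dv}, the mean on the right
is at most $|E_{v'}|^{-1}D_v^{-2\alpha}x_v^2\lesssim4^{-v}x_v^2$. The same bounds hold for
the dilations of $F_v$. Summing over $v$, we obtain
\begin{equation}\label{yj}
y_j\lesssim\sum_{v\preceq j}\Big(\frac{W_j}{W_v}\Big)^{1/2}x_v
+(W_j^{1/2}+2^{-j})\|F\|_\alpha .
\end{equation}
In particular, $y_j\lesssim\|F\|_\alpha$. Let $k$ be the first vertex with $m_kt>1$. Since
$\{m_j\}$ is lacunary, the leaves $j<k$ contribute $\lesssim\|F\|_\alpha^2$.

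Now consider $j\ge k$. The last term in \eqref{yj} is square summable. We split the sum in
\eqref{yj} into the terms with $v\le k$ and those with $v>k$. By \eqref{dfs}, the former
involve only the path $k_0\preceq\dots\preceq k_d=k$ from the root to $k$. The leaves whose
last common ancestor with $k$ is $k_l$ have total weight at most $W_{k_l}$. So these terms
contribute at most
\[
\sum_{l=0}^d\Big(\sum_{i\le l}2^{(i-l)/2}x_{k_i}\Big)^2\lesssim\|F\|_\alpha^2 .
\]
For each $v$, the vector $\{(W_j/W_v)^{1/2}\}_{j\succeq v}$ has norm one in $\ell^2$. So the
terms with $v>k$ have $\ell^2$ norm at most
\[
\sum_{v>k}x_v\le\sum_{v>k}D_v^{\alpha-1}\|F\|_1\lesssim t^{1-\alpha}\|F\|_1 .\qedhere
\]
\end{proof}

Let $a=1+\eps q$ and $G=-za$, and fix $\theta_0\in(0,\pi/2)$ with $c:=\cos\theta_0-\eps>0$.
For $\zeta=te^{i\theta}$ with $|\theta|\le\theta_0$, let $\phi_\zeta$ be the time-one map of
the equation $\dot w=\zeta G(w)$. Since $\Re(e^{i\theta}a)\ge c$, it is defined on all of
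$\bD$, and
\begin{equation}\label{flow}
|\phi_\zeta(z)|\le e^{-ct}|z|,\qquad |\phi_\zeta(z)-z|\le2t .
\end{equation}
It depends holomorphically on $\zeta$, so the semigroup law extends to complex times. Put
$T_\zeta f=f\circ\phi_\zeta$.

\claim{6} The operators $T_\zeta$, $|\arg\zeta|\le\theta_0$, are uniformly bounded on
$\cD_s$.

\begin{proof}
It suffices to consider $f\in X_s$. Put
\[
g=Nf,\qquad F=g\circ\phi_\zeta,\qquad \chi=(a\circ\phi_\zeta)/a .
\]
From $G\phi_\zeta'=G\circ\phi_\zeta$ we get $z\phi_\zeta'=\chi\phi_\zeta$. Thus $\chi$ and
$\phi_\zeta'$ are uniformly bounded, and $NT_\zeta f=\chi F$. Littlewood's subordination
principle, together with \eqref{area} and \eqref{flow}, gives
\begin{equation}\label{F}
\|F\|_\alpha\lesssim\|g\|_\alpha,\qquad
\|F\|_1\lesssim\|g'(e^{-ct}\,\cdot)\|_0\lesssim\min\{1,t\}^{\alpha-1}\|g\|_\alpha .
\end{equation}
By \eqref{area}, we only have to bound $\int_\bD|\chi'F|^2\delta^{1-2\alpha}$.

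Since $\partial_\zeta\log(a\circ\phi_\zeta)=-\eps\,(Nq)\circ\phi_\zeta$, we have
\[
|\chi'(z)|\lesssim\int_0^t\big|(Nq)'(\phi_{\tau e^{i\theta}}(z))\big|\,d\tau .
\]
Let $z=r\xi$ with $\xi\in\bT$, and $w=\phi_{\tau e^{i\theta}}(z)$. By \eqref{mv} and
\eqref{flow},
\begin{align*}
|(Nq_j)'(w)|&\lesssim m_j^{2-\alpha}|w|^{m_j-1}\big(|u_j(w)|+2^{-j}\big)\\
&\lesssim m_j^{2-\alpha}(re^{-c\tau})^{m_j/2}\big(1+m_j(1-r)+m_j\tau\big)U_j(\xi)\\
&\lesssim m_j^{2-\alpha}(re^{-c\tau})^{m_j/4}\,U_j(\xi).
\end{align*}
Therefore
\[
|\chi'(r\xi)|\lesssim\sum_j\min\{1,m_jt\}\,m_j^{1-\alpha}r^{m_j/4}\,U_j(\xi).
\]
By lacunarity, $\sum_jm_j^{1-\alpha}r^{m_j/4}\lesssim(1-r)^{\alpha-1}$. The Cauchy--Schwarz
inequality now gives
\[
\int_\bD|\chi'F|^2\delta^{1-2\alpha}\lesssim
\sum_j\min\{1,m_jt\}^2y_j^2\int_0^1m_j^{1-\alpha}r^{m_j/4}(1-r)^{-\alpha}\,dr .
\]
The last integrals are bounded uniformly in $j$. By Claim~5, applied with $\min\{1,t\}$, and
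by \eqref{F}, the sum is $\lesssim\|g\|_\alpha^2=\|f\|_s^2$.
\end{proof}

Point evaluations span a dense subspace of the dual of $\cD_s$. So, by Claim~6,
$\zeta\mapsto T_\zeta$ is weakly holomorphic in the open sector and weakly continuous at $0$.
It is therefore a bounded analytic $C_0$-semigroup. The flow is nondegenerate, and
multiplication by $a$ is unbounded on $X_{s-1}$ by Claim~4. By Proposition~\ref{mult}, the
generator admits no $H^\infty$ calculus in any sector. The proof of the Main Theorem is
complete.
\end{proof}

\section{On spaces where every flow acts:\\ Remarks and Questions}\label{sec3}

The norm built in part (a) depends on the flow, and for $s>1/2$ some flows do not act at all.
See \cite{AJS} for composition semigroups on other spaces that are too small to contain all
univalent self-maps. We now describe the Hilbert spaces where neither difficulty occurs.

\begin{thm}\label{class}
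For a Hilbert space $\cB$ satisfying $(\star)$, the following are equivalent.
\begin{itemize}
\item[(i)] Every holomorphic flow acts on $\cB$.
\item[(ii)] There is one equivalent Hilbert norm on $\cB$ in which every holomorphic flow acts
as a quasicontractive semigroup.
\item[(iii)] Up to an equivalent norm, $\cB=\cH^2(\beta)$, where $\beta$ is slowly oscillating
and $\beta_n/\sqrt n\le C\beta_m/\sqrt m$ for all $n\ge m\ge1$.
\end{itemize}
\end{thm}

In particular, the Dirichlet space is the smallest such space. This should be compared with
\cite{LLQR}, where it is shown that all self-maps of $\bD$ induce bounded operators exactly
when $\beta$ is slowly oscillating and $\beta_n\le C\beta_m$ for $n\ge m$.

\begin{proof}
Write $w_n=\beta_n^2/n$. Assume (iii). Define $\tilde w_n=\sup_{l\ge n}w_l$ when $n$ is a power
of two, and interpolate $\log\tilde w_n$ linearly in between. Then $\tilde w\asymp w$, the
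sequence $\tilde w$ is nonincreasing, and $|\log(\tilde w_{n+1}/\tilde w_n)|\lesssim1/n$.
Theorem~A applies to $\tilde\beta_n=(n\tilde w_n)^{1/2}$, with
$\tilde\beta_0=\tilde\beta_1$, and gives (ii). Clearly (ii) implies (i).

Assume (i). Average the inner product over the rotation flow. The monomials become
orthogonal, and they are complete by Fej\'er's theorem. So we may take $\cB=\cH^2(\beta)$.
Every automorphism belongs to a flow, and hence $\beta$ is slowly oscillating by Theorem~B.
We must show that $w_n\lesssim w_m$ for $n\ge m$.

Each $b$ in the complete metric space $\{b\in\Hol(\bD):\Re b\ge1\}$ defines a flow, with
$G=-z/b$. This flow depends continuously on $b$, and the norm of $\cB$ is lower semicontinuous
under locally uniform convergence. So the sets of $b$ for which $\sup_{t\le1}\|T_t\|\le M$ are
closed. By Baire's theorem, one of them has an interior point $b_0$, and after a dilation we
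may assume that $b_0\in\mathcal O(\overline\bD)$. Thus there is $\eps\in(0,1)$ such that the
flows given by
\[
b(z)=b_0(z)+\eps\,\frac{1+z^K}{1-z^K},\qquad K=1,2,\dots,
\]
all satisfy $\|T_t\|\le M$ for $t\le1$. The constants below do not depend on $K$.

Put $u=1-z^K$, so that $b=2\eps/u+O(1)$. For small $|u|$ we have $|b|\asymp1/|u|$ and, along
trajectories,
\[
\frac d{dt}\log u=\frac{K(1-u)}{ub}=\frac K{2\eps}\big(1+O(|u|)\big).
\]
Hence $\log|u|$ grows at a rate at least $K/4$, and $|d\arg u|\lesssim d|u|$. So there is
$\eta\in(0,1/4)$ with the following property. A trajectory that starts at a point with
$|u|=u_0\le\eta$ and $|\arg u|\le\pi/8$ reaches $|u|=\eta$ within the time
$4K^{-1}\log(\eta/u_0)$. Until then $|\arg u|\le\pi/4$, and so $\delta\asymp|u|/K$. Recall also
that
\begin{equation}\label{der}
\phi_t'(z)=\frac{\phi_t(z)}z\cdot\frac{b(z)}{b(\phi_t(z))}.
\end{equation}

\claim{7} We have $w_n\lesssim w_m$ for $m\le n\le m^6$, and $w_n\lesssim(n/m)w_m$ for all
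$m\le n$.

\begin{proof}
Let $k(n)=n^{-2}\sum_{l\le n}l/w_l$. By slow oscillation, $k(n)\gtrsim1/w_n$, and the
functional $f\mapsto\delta(z)f'(z)$ has squared norm comparable to $k(n)$ when
$\delta(z)\asymp1/n$.

Let $m\le n\le m^6$, with $m$ large. Take $K=m$, and start at a point $z$ where $u=\eta m/n$.
The trajectory reaches $|u|=\eta$ at a time $t\le1$. At that time
\[
\delta(z)\asymp1/n,\qquad\delta(\phi_t(z))\asymp1/m,\qquad|\phi_t'(z)|\asymp n/m,
\]
by \eqref{der}. Since $\|T_t\|\le M$, it follows that $k(m)\le C_1k(n)$. Fix an integer $R$ with
$R^2\ge2C_1$. By slow oscillation, $k(Rm)\le R^{-2}k(m)+C_R/w_m$. Taking $n=Rm$, we obtain
$k(m)\le k(m)/2+C/w_m$. Thus $k(m)\asymp1/w_m$, and the first assertion follows.

If $C_2$ is the constant in that assertion and $R\ge C_2$ is an integer, then
$w_{Rm}\le Rw_m$ for all $m\ge R$. Iteration and slow oscillation give the second assertion.
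\end{proof}

\claim{8} We have $w_n\lesssim w_m$ for $n>m^6$.

\begin{proof}
We may assume that $n$ is large. Take $K=\lceil3m\log n\rceil\le n^{1/3}$ and $t=1/m$, and let
\[
\Omega=\{z\in\bD:\ |\arg u|<\pi/8,\ n^{-2/3}<|u|<n^{-1/3}\}.
\]
Every trajectory from $\Omega$ reaches $|u|=\eta$ before the time $t$. At that moment
$1-|z|^K\gtrsim1$, and this persists because $|z|$ decreases along trajectories. Hence
$|b\circ\phi_t|\lesssim1$ on $\Omega$. Since $|b|\ge1$, we also have
$|\phi_t(z)|\ge e^{-t}|z|$. So, by \eqref{der}, the function $F=\phi_t^m=T_t(z^m)$ satisfies
$|F'|\gtrsim m/|u|$ on $\Omega$. The map $u$ is $K$-to-one there and $|u'|\le K$. Therefore
\[
\int_\Omega|F'|^2\gtrsim\frac{m^2}{K^2}\int_\Omega\frac{|u'|^2}{|u|^2}
\asymp\frac{m^2\log n}K\asymp m .
\]
On the other hand, $1/n\lesssim\delta\lesssim n^{-1/3}$ on $\Omega$. Integrating over this
annulus, we get, for some $c>0$,
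\[
\int_\Omega|F'|^2\lesssim\sum_{l\ge1}l\,|\hat F(l)|^2\min\{1,ln^{-1/3}\}\,e^{-cl/n}.
\]
Now $\min\{1,ln^{-1/3}\}e^{-cl/n}\lesssim w_l/w_n$ for all $l$. This follows from Claim~7 for
$l\le n$, and from slow oscillation for $l>n$. Thus
$m\lesssim\|F\|^2/w_n\le M^2mw_m/w_n$.
\end{proof}

Claims~7 and~8 give (iii).
\end{proof}

The question in \cite{GY} singles out the hyperbolic flow
$(z+\tanh t)/(1+z\tanh t)$. If it acts on $\cH^2(\beta)$, then $\beta$ is slowly oscillating
by Theorem~B. Interpolating between powers of two as above, and applying
\cite[Proposition 3.2]{GY}, one finds an equivalent weight for which this flow is
quasicontractive. So its generator always admits a calculus in a half-plane. It admits none
in a smaller sector, since a group with unbounded generator is not analytic.

For nondegenerate flows the picture is complete: Proposition~\ref{mult} has a converse, and
the range in part (b) of the Main Theorem is exact.

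\begin{prop}\label{conv}
Suppose that a nondegenerate flow acts on $\cD_s$, $s>0$. If $s\le1$, or if $a$ is a
multiplier of $X_{s-1}$, then the semigroup is contractive in an equivalent Hilbert norm. The
multiplier condition holds automatically when $s>3/2$.
\end{prop}

\begin{proof}
It is enough to show that $\operatorname{Dom}L^s=X_s$, for then $\|L^sf\|_0$ is the required
norm on $X_s$, and the constants are fixed by the semigroup. For $s\le1$ this is
\eqref{Kato}.

Let $s>1$, and let $a$ be a multiplier of $X_{s-1}$. Then so is $1/a$. For $s<2$ this follows
from \eqref{area}. For $s>3/2$ it holds because $\cD_{s-1}$ is a Banach algebra with maximal
ideal space $\overline\bD$. By interpolation with $X_0$, the operator $L$ is an isomorphism of
$X_{r+1}$ onto $X_r$ for $0\le r\le s-1$. Induction from \eqref{Kato} gives
$\operatorname{Dom}L^s=X_s$.

Finally, let $s>3/2$. The function $\phi=\phi_1$ lies in the algebra $\cD_s$, and
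$\|\phi\|_\infty<1$, so $a\circ\phi\in\cD_s$. The function $(\phi/z)\cdot(a\circ\phi)$ is
bounded away from zero, and $a\phi'=(\phi/z)\cdot(a\circ\phi)$. Hence $1/a\in\cD_{s-1}$. As
$1/a$ is bounded away from zero too, $a$ belongs to the algebra $\cD_{s-1}$.
\end{proof}

Our methods do not decide the remaining values of $s$ for general flows.

\begin{Question}
Let $s=1$ or $s>3/2$. Is there a flow, necessarily degenerate, that acts on $\cD_s$ and whose
generator admits no $H^\infty$ calculus in a half-plane?
\end{Question}

\end{document}
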